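\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand{\rD}{{\rm D}}
\newcommand{\ee}{\varepsilon}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the one-dimensional reduction of the border-collision normal form near a subsumed homoclinic connection.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a subsumed homoclinic connection, a first return map of the two-dimensional border-collision normal form is close to a discontinuous one-dimensional map, except on a set of small relative area. We give a simpler proof of this theorem of Simpson and Avrutin. Each excursion from the saddle is written as a weighted average of consecutive points of one reference orbit, plus an explicit remainder. One coordinate of this identity is an exact formula for the error. Another determines the itinerary, which reduces the area estimate to measuring the ends of some intervals. The error formula also shows that when the determinant at the saddle vanishes, a parameter-dependent factor in the error constant cannot be removed.
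\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the two-dimensional border-collision normal form
\begin{equation}
f(x,y) =
\begin{cases}
f_L(x,y) = (\tau_L x + y + 1,\, -\delta_L x), & x \le 0, \\
f_R(x,y) = (\tau_R x + y + 1,\, -\delta_R x), & x \ge 0,
\end{cases}
\label{eq:f}
\end{equation}
with parameter point $\xi = (\tau_L,\delta_L,\tau_R,\delta_R) \in \mathbb{R}^4$.
This family describes, to leading order, the dynamics created when a fixed point of a continuous piecewise-smooth map meets a switching curve \cite{NuYo92,Si16}.

A saddle of $f$ has a {\em subsumed homoclinic connection} if its stable set contains a whole branch of its unstable set.
Simpson and Tuffley \cite{SiTu17} related such connections to the coexistence of infinitely many attractors.
Simpson \cite{Si20} unfolded them with two parameters, $\eta$ and $\nu$, and found a sequence of nearly triangular regions of stable periodic solutions.
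Simpson and Avrutin \cite{SiAv25} then accounted for the surrounding bifurcation structure by means of the one-dimensional map
\begin{equation}
h(z) = \frac{\eta - \nu}{\sigma - 1} \,\sigma^k z + \frac{\sigma \nu - \eta}{\sigma - 1},
\qquad z \in I_k = \big[ \sigma^{-k}, \sigma^{-k+1} \big), \quad k \in \mathbb{Z},
\label{eq:h}
\end{equation}
where $\sigma > 1$ is the unstable multiplier of the saddle.
Their main theorem \cite[Theorem 1]{SiAv25} says that, for most points near the stable subspace, $h$ approximates one coordinate of a first return map of $f$.
A different return map, which is exactly one-dimensional but needs $\delta_L = 0$, is analysed in \cite{Si26}.

The only earlier proof of this theorem that we know of is the original one \cite[\S 4]{SiAv25}.
It thickens and trims a fundamental domain of the unstable set, and uses a transversality argument to separate the resulting region from preimages of the switching line.
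It then constructs strips that map into this region, and takes a limit of ratios of their areas.
A further argument bounds the error.

Our aim is to replace these planar constructions by a single identity, \eqref{eq:key}, which gives both the error and the itinerary.
The transversality argument is replaced by the scalar equation \eqref{eq:um}, and the limit by a bound on the length of a subset of $\mathbb{R}$.
From \cite{SiAv25} we keep the setting, the interpolation variable $\alpha$ (used there to derive $h$ and bound the error), and the idea of discarding the ends of each $I_k$.
We also rely on two standard observations, both found in \cite[\S 2]{SiTu17}: the pieces of $f$ differ by a multiple of $x$, and the itinerary of a line segment can be read from its endpoints.
No result from these papers is assumed.

In \S\ref{sec:setup} we introduce the return map and state the theorem, and in \S\ref{sec:proof} we prove it.
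Section \ref{sec:examples}, which is not needed for the proof, illustrates the error formula and uses it to settle how the error constant behaves near $\delta_L = 0$.
Section \ref{sec:conc} contains final remarks.

\section{Formulation of the one-dimensional approximation}
\label{sec:setup}

Here we fix notation, following \cite[\S 3]{SiAv25}.
Parameters are taken from
\begin{equation}
\Xi = \left\{ \xi \in \mathbb{R}^4 \,\middle|\, \tau_L > \delta_L + 1,\ 0 \le \delta_L < 1,\ \delta_R > 0 \right\},
\nonumber
\end{equation}
and the components of a point $P$ are denoted $P_1$ and $P_2$.

\subsection{The first return map}

Let $\Omega_L$, $\Sigma$, and $\Omega_R$ be the sets where $x < 0$, $x = 0$, and $x > 0$, and let
$\cQ_3 = \{ P \mid P_1 \le 0,\, P_2 < 0 \}$.
Since $\delta_L \ge 0$ and $\delta_R > 0$, we have $f(P)_2 < 0$ precisely when $P \in \Omega_R$.
So an orbit arrives in $\cQ_3$ exactly when it leaves $\Omega_R$.

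If the orbit of $P \in \cQ_3$ first returns to $\cQ_3$ at time $n \ge 1$, let $F(P) = f^n(P)$.
Also let $\ell = \ell(P)$ be the least $j \ge 1$ with $f^j(P) \notin \Omega_L$, and let $r = r(P) = n - \ell$.
As $f^\ell(P)_2 \ge 0$, either $f^\ell(P)$ or its image lies in $\Omega_R$, and the orbit then stays there until time $n$.
Hence $F(P) = f_R^r \big( f_L^\ell(P) \big)$.

\subsection{Coordinates based at the saddle}

For $\xi \in \Xi$ the eigenvalues of $\rD f_L$ satisfy $0 \le \lambda < 1 < \sigma$ and $\lambda \sigma = \delta_L < 1$.
Put $\kappa = (\sigma-1)(1-\lambda) > 0$ and
\begin{equation}
Y = \left( \frac{-1}{\kappa}, \frac{\delta_L}{\kappa} \right), \qquad
S = \left( 0, \frac{-\sigma}{\sigma-1} \right), \qquad
U = \left( 0, \frac{\lambda}{1-\lambda} \right).
\nonumber
\end{equation}
Then $Y$ is the fixed point of $f_L$, and $S - Y$ and $U - Y$ are eigenvectors for $\lambda$ and $\sigma$.
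Define affine functions $a$ and $b$ by $P = Y + a(P)(S-Y) + b(P)(U-Y)$.
Explicitly,
\begin{equation}
a(P) = \frac{\kappa}{\sigma-\lambda} (U_2 - \lambda P_1 - P_2), \qquad
b(P) = \frac{\kappa}{\sigma-\lambda} (\sigma P_1 + P_2 - S_2).
\label{eq:ab}
\end{equation}
They satisfy
\begin{equation}
a \circ f_L = \lambda a, \qquad b \circ f_L = \sigma b, \qquad \kappa P_1 = a(P) + b(P) - 1,
\label{eq:rules}
\end{equation}
and from \eqref{eq:ab} and \eqref{eq:rules},
\begin{equation}
0 < a(P) \le 1 - b(P), \qquad \text{for all $P \in \cQ_3$}.
\label{eq:aBound}
\end{equation}

\subsection{Main result}

Given $m \ge 2$, let
\begin{equation}
\nu = b \big( f_R^m(U) \big), \qquad \eta = b \big( f_R^{m+1}(U) \big), \qquad \ee = \max[|\eta|,|\nu|],
\nonumber
\end{equation}
let $h$ be the map \eqref{eq:h} with these values, and let
\begin{align*}
\Psi &= \left\{ P \in \cQ_3 \,\middle|\, 0 < b(P) < 2 \ee \right\}, \\
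\Psi_0 &= \left\{ P \in \Psi \,\middle|\, \text{$F(P)$ is defined},\ \sigma^{\ell(P)} b(P) \in [1,\sigma),\ r(P) = m \right\}.
\end{align*}
These sets are empty if $\ee = 0$.
If $\lambda > 0$, define $c > 1$ by $\lambda \sigma^c = 1$.
If $\lambda = 0$, put $c = \infty$, with $z^\infty = 0$ for $0 < z < 1$.

\begin{theorem}
Let $\xi_0 \in \Xi$ and $m \ge 2$, and suppose that at $\xi_0$ we have
$f_R^m(U) = S$ and $f_R^j(U) \in \Omega_R$ for $j = 1,\ldots,m-1$.
Then $\xi_0$ has a neighbourhood $\cN$, and there are constants $C_1, C > 0$,
such that for every $\xi \in \cN \cap \Xi$ with $\ee > 0$,
\begin{align}
1 - \frac{{\rm area}(\Psi_0)}{{\rm area}(\Psi)} &< C_1 \ee, \label{eq:fraction} \\
|z' - h(z)| &\le C z^c, \qquad \text{for all $P \in \Psi_0$}, \label{eq:approx}
\end{align}
where $z = b(P)$ and $z' = b(F(P))$.
\label{th:main}
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{SiAv25} the second bound is written $|z' - h(z)| < C_2 \ee^c$,
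and is understood to mean $z' = h(z)$ when $\lambda = 0$ \cite[Remark 3.1]{SiAv25}.
Since $z < 2 \ee$, this follows from \eqref{eq:approx} with $C_2 = 2^c C$.
The constant obtained in \cite[\S 4]{SiAv25} contains the same factor $2^c$.
If $\delta_L > 0$ at $\xi_0$, then $c$ is bounded near $\xi_0$, so $C_2$ can be taken independent of $\xi$.
If $\delta_L = 0$ at $\xi_0$, no $C_2$ independent of $\xi$ exists (Proposition \ref{pr:sharp}),
so in this case the statement in \cite{SiAv25} has to be read with the factor included.
\label{re:constant}
\end{remark}

\section{Proof of the one-dimensional approximation}
\label{sec:proof}

The idea is as follows.
Let $u_j = f_R^j(U)_1$.
At $\xi_0$ the sequence $u_0, \ldots, u_{m+1}$ has signs $0,+,\ldots,+,0,-$.
Averaging consecutive terms, with weights $1 - \alpha$ and $\alpha$, removes both zeros and leaves $m$ plus signs followed by a minus sign.
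This is the itinerary required in $\Psi_0$.
Errors of order $\ee$ can spoil it only if one of the weights is of order $\ee$, and this is rare.

\begin{proof}[Proof of Theorem \ref{th:main}]
Recall that $f_L = f_R$ on $\Sigma$, which contains $S$ and $U$.
So at $\xi_0$ we have $\nu = b(S) = 0$ and $\eta = \sigma b(S) = 0$.
By continuity we can take $\cN$ small enough that $4 \ee < b_0$, where $b_0 = b(0,0) = \frac{\sigma - \lambda \sigma}{\sigma - \lambda} \in (0,1]$.
All constants below, including those implied by $O(\cdot)$, are independent of $\xi \in \cN \cap \Xi$ and $P \in \Psi$, provided $\cN$ is small.

\myStep{1}{An identity for the excursion.}
Let $P \in \Psi$ and $z = b(P)$, let $k \ge 1$ be such that $z \in I_k$, and put
\begin{equation}
\alpha = \frac{\sigma^k z - 1}{\sigma - 1} \in [0,1), \qquad \text{so that} \qquad h(z) = (1-\alpha) \nu + \alpha \eta.
\nonumber
\end{equation}
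The $(a,b)$-coordinates of $U$, $f_R(U)$, and $f_L^k(P)$ are $(0,1)$, $(0,\sigma)$, and $(\lambda^k a(P), \sigma^k z)$.
This gives the case $j = 0$ of
\begin{equation}
f_R^j \big( f_L^k(P) \big) = (1-\alpha) f_R^j(U) + \alpha f_R^{j+1}(U) + \lambda^k a(P) \,(\rD f_R)^j (S-Y),
\label{eq:key}
\end{equation}
and the cases $j \ge 1$ follow because $f_R$ is affine.
By \eqref{eq:aBound} and $\sigma^{-k} \le z$,
\begin{equation}
0 \le \lambda^k a(P) \le \big( \sigma^{-k} \big)^c \le z^c < 2 \ee.
\label{eq:small}
\end{equation}
If $P \in \Psi_0$, then $\ell(P) = k$ and $r(P) = m$, so applying $b$ to \eqref{eq:key} with $j = m$ gives
\begin{equation}
z' = h(z) + \beta \lambda^k a(P), \qquad \text{where $\beta = b \big( f_R^m(S) \big) - b \big( f_R^m(Y) \big)$}.
\label{eq:exact}
\end{equation}
As $\beta$ is bounded near $\xi_0$, this proves \eqref{eq:approx}.

\myStep{2}{The itinerary.}
Let $\mu = \min[\alpha, 1-\alpha]$.
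We find a constant $K > 0$ such that
\begin{equation}
\text{every $P \in \Psi$ with $\mu > K \ee$ belongs to $\Psi_0$}.
\label{eq:good}
\end{equation}
The affine function $b \circ f_R - \sigma b$ vanishes on $\Sigma$, so equals $\gamma x$, where $\gamma$ depends continuously on $\xi$.
Evaluating it at $f_R^m(U)$ gives
\begin{equation}
\eta - \sigma \nu = \gamma u_m \,.
\label{eq:um}
\end{equation}
At $\xi_0$ we have $\gamma \ne 0$, as otherwise $\nu = \sigma^m b(U) \ne 0$.
Also $u_{m+1} = f_R(S)_1 = \frac{-1}{\sigma-1} < 0$ at $\xi_0$.
So for some constant $d > 0$,
\begin{equation}
u_0 = 0, \qquad u_1, \ldots, u_{m-1} \ge d, \qquad u_m = O(\ee), \qquad u_{m+1} \le -d, \qquad 1 - \sigma^{-1} \ge d.
\nonumber
\end{equation}
For $0 \le j \le m$, the first component of \eqref{eq:key} is $x_j = (1-\alpha) u_j + \alpha u_{j+1} + O(\ee)$, by \eqref{eq:small}.
Since $m \ge 2$ and $z < 2 \ee$, there is therefore a constant $K > 0$ such that each of the numbers
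\begin{equation}
x_0, \ \ldots, \ x_{m-1}, \qquad -x_m, \qquad 1 - z - \sigma^{k-1} z = \big( 1 - \sigma^{-1} \big)(1-\alpha) - z
\label{eq:list}
\end{equation}
is at least $d (\mu - K \ee)$.

Suppose $\mu > K \ee$, so that these numbers are positive.
For $0 < j < k$, the last of them shows that $t = \sigma^j z$ lies in $(z, 1-z)$.
By \eqref{eq:rules}, \eqref{eq:aBound}, and $\lambda^j \le \sigma^{-j} = z/t$,
\begin{equation}
\kappa f_L^j(P)_1 = \lambda^j a(P) + t - 1 \le \frac{z(1-z)}{t} + t - 1 = \frac{(t-z)(t+z-1)}{t} < 0.
\label{eq:left}
\end{equation}
So the orbit of $P$ is in $\Omega_L$ at times $1,\ldots,k-1$.
By the signs of the $x_j$, it is then in $\Omega_R$ at times $k,\ldots,k+m-1$, and leaves $\Omega_R$ at time $k+m$.
Thus $\ell(P) = k$ and $r(P) = m$, which proves \eqref{eq:good}.

\myStep{3}{The area.}
The value of $\mu$ depends on $P$ only through $z$.
Let $B$ be the set of $z \in (0,2\ee)$ for which $\mu \le K \ee$.
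As $\alpha$ maps each $I_k$ affinely onto $[0,1)$, the set $B$ fills a fraction at most $2 K \ee$ of each $I_k$.
The $I_k$ that meet $(0,2\ee)$ lie in $(0, 2 \sigma \ee)$, so $B$ has length at most $4 \sigma K \ee^2$.

By \eqref{eq:ab}, the part of $\cQ_3$ where $b > 0$ is a triangle with base on $b = 0$ and apex at the origin.
Its cross-section at $b = z$ therefore has length proportional to $b_0 - z$.
So by \eqref{eq:good} and $4 \ee < b_0$,
\begin{equation}
\frac{{\rm area}(\Psi \setminus \Psi_0)}{{\rm area}(\Psi)}
\le \frac{\int_B (b_0 - z) \,dz}{\int_0^{2\ee} (b_0 - z) \,dz}
< \frac{4 \sigma K \ee^2 \,b_0}{\ee \,b_0} = 4 \sigma K \ee.
\nonumber
\end{equation}
As $\sigma$ is bounded near $\xi_0$, this proves \eqref{eq:fraction}.
\end{proof}

\section{Examples}
\label{sec:examples}

We first evaluate the identities \eqref{eq:exact} and \eqref{eq:um} at a parameter point used in \cite{SiAv25}, then justify the last claim of Remark \ref{re:constant}.

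\subsection{A connection with $\delta_L > 0$}

The hypotheses of Theorem \ref{th:main} hold at $\xi_0 = (2, 0.75, -0.5, 1.5)$ with $m = 2$.
At $\xi = (2, 0.75, -0.45, 1.4)$ we have $\lambda = 0.5$, $\sigma = 1.5$, and
\begin{equation}
\eta = 0.023125, \quad \nu = 0.0875, \quad u_2 = 0.1, \quad \gamma = -1.08125, \quad \beta = 1.94625.
\nonumber
\end{equation}
Both sides of \eqref{eq:um} equal $-0.108125$.
The point $P = (-1.6,-0.2)$ has $a(P) = 0.5$ and $z = 0.1 \in I_6$.
It returns to $\cQ_3$ at $F(P) = (-0.45728125, -1.974875)$, with $\ell = 6$ and $r = 2$.
This gives $z' - h(z) = 0.015205078125 = 2^{-7} \beta$, in agreement with \eqref{eq:exact}.

\subsection{Connections with $\delta_L = 0$}

The hypotheses also hold at $\xi_0 = (2,0,-1,2)$ with $m = 2$, where $U = (0,0)$ maps to $(1,0)$ and then to $S = (0,-2)$.
Near such a point $c$ takes arbitrarily large finite values.

\begin{proposition}
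In Theorem \ref{th:main}, suppose $\delta_L = 0$ at $\xi_0$.
Then for every neighbourhood $\cN'$ of $\xi_0$, the ratio $|z' - h(z)| / \ee^c$ is unbounded over $\xi \in \cN' \cap \Xi$ with $\lambda, \ee > 0$ and $P \in \Psi_0$.
\label{pr:sharp}
\end{proposition}

\begin{proof}
At $\xi_0$ the affine function $b \circ f_R^m$ vanishes at $U$ and $f_R(U)$, and is not constant because $f_R$ is invertible.
Its zero set is thus the line through these points, which contains $Y$ but not $S$.
Hence $\beta \ne 0$ near $\xi_0$.

Starting from $\xi_0$, vary only $\tau_R$.
Then $u_0 = 0$, $u_1 = 1$, and $u_{j+1} = \tau_R u_j - \delta_R u_{j-1} + 1$, so $u_m$ is a monic polynomial in $\tau_R$ and has isolated zeros.
By \eqref{eq:um}, any small non-zero change in $\tau_R$ makes $\ee > 0$.
So by the intermediate value theorem there are parameter points $\xi_k \to \xi_0$, defined for large $k$, at which $\ee = \frac{2}{3} \sigma^{-k}$.

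Fix $w$ with $1 < w < \min \big[ \sigma, \frac{4}{3} \big]$, and let $P$ be the point with $(a,b) = \big( \frac{1}{2}, w \sigma^{-k} \big)$.
Its value $\alpha = \frac{w-1}{\sigma-1} \in (0,1)$ does not depend on $k$.
Fix $k$ so large that $\xi_k$ is interior to $\cN \cap \cN'$ and, at $\xi_k$,
\begin{equation}
\beta \ne 0, \qquad P_1 < 0, \qquad P_2 = \tfrac{1}{2} S_2 < 0, \qquad 0 < b(P) < 2 \ee, \qquad \mu > K \ee.
\nonumber
\end{equation}
Now increase $\lambda$ from $0$, holding $\sigma$, $\tau_R$, $\delta_R$, and the $(a,b)$-coordinates of $P$ fixed.
For small $\lambda$ the inequalities persist, so $P \in \Psi_0$ by \eqref{eq:good}, and \eqref{eq:exact} gives
\begin{equation}
\frac{|z' - h(z)|}{\ee^c} = \frac{|\beta|}{2} \left( \frac{\sigma^{-k}}{\ee} \right)^c.
\nonumber
\end{equation}
As $\lambda \to 0^+$ we have $\sigma^{-k}/\ee \to \frac{3}{2}$ and $c \to \infty$, so this ratio tends to infinity.
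\end{proof}

\section{Summary and outlook}
\label{sec:conc}

Both halves of the theorem of Simpson and Avrutin come from the identity \eqref{eq:key}.
Its $b$-coordinate gives $h$ together with the exact error, and its $x$-coordinate gives the itinerary through the right half-plane.
Continuity of $f$ supplies \eqref{eq:um}, which is why $\eta$ and $\nu$ control the distance from $f_R^m(U)$ to the switching line.
The assumption $\delta_L < 1$ is needed only for \eqref{eq:small} and \eqref{eq:left}.

Like \cite[Theorem 1]{SiAv25}, Theorem \ref{th:main} treats connections to the fixed point $Y$.
Numerical results in \cite[\S 5.3]{SiAv25} indicate that $h$ also describes connections to periodic saddles.
A proof along the present lines would need to track signs at every point of the cycle, and we have not carried this out.

\end{document}
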